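\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\EO}{\#\mathrm{EO}}
\newcommand{\F}{\mathcal F}
\newcommand{\Lor}{\mathscr L}
\newcommand{\supp}{\mathscr S}
\newcommand{\E}{\mathbb E}

\begin{document}
\begin{frontmatter}
\title{Eulerian orientations and Lorentzian polynomials:\\ A trichotomy for approximate counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the approximability of counting Eulerian orientations with local constraints (\#EO), for every finite set of 0-1 valued constraints without arrow reversal symmetry. If the problem is not exactly solvable, then it has a fully polynomial randomized approximation scheme (FPRAS) when every constraint is a matroid, and it is NP-hard to approximate otherwise. For weighted constraints, we give an FPRAS whenever the generating polynomials are Lorentzian, and we prove that this class is maximal: adding any one constraint outside it makes approximation NP-hard. We also determine which weighted models with edge weights can be approximated at every temperature. Apart from the exactly solvable models, these are the ones given by valuated matroids.
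\end{abstract}

\begin{keyword}
Eulerian orientations \sep Approximate counting \sep Matroids \sep Lorentzian polynomials
\end{keyword}
\end{frontmatter}

\section{Introduction}

An orientation of a graph is Eulerian if in-degree and out-degree agree at every vertex. Mihail and Winkler~\cite{MW} proved two theorems about the number of such orientations: computing it is \#P-complete, and approximating it admits an FPRAS. Their first theorem has grown into a complete theory of orientations with local constraints. Cai, Fu and Shao~\cite{CFS} classified these \#EO problems under arrow reversal symmetry. Without the symmetry, Shao and Tang~\cite{ST} found two tractable classes, built on Hadamard codes, whose union is \#P-hard. The exact classification was finished by Meng, Wang and Xia~\cite{MWX} and by Guan, Shao and Shi~\cite{GSS}. It has since been extended to all complex-valued Holant problems~\cite{LMW,Zhou}.

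This paper concerns the second theorem of Mihail and Winkler. We ask which local constraints still allow efficient approximation.

A \emph{signature} of arity $n$ is a function $f:\{0,1\}^n\to\mathbb Q_{\ge0}$. Its support is denoted by $\supp(f)$. It is an \emph{EO signature} if every string in $\supp(f)$ has Hamming weight $n/2$. Let $\F$ be a set of nonzero EO signatures. An instance of $\EO(\F)$ is a multigraph in which each vertex $v$ carries some $f_v\in\F$, whose variables are the edge ends at $v$. An orientation gives opposite bits to the two ends of each edge. The value $Z$ of the instance is the sum of $\prod_v f_v$ over all orientations. We write $\overline f(\alpha)=f(\overline\alpha)$, and say that $\F$ satisfies \emph{arrow reversal symmetry} (ARS) if $f=\overline f$ for all $f\in\F$.

\begin{example}\label{ex:g}
Let $g_{2n}$ be the indicator of all strings of length $2n$ and weight $n$. These signatures count all Eulerian orientations.
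\end{example}

\begin{example}\label{ex:field}
Let $b_\lambda(01)=1$ and $b_\lambda(10)=\lambda$, with the other two values zero. Placed on an edge, $b_\lambda$ gives one direction the weight $\lambda$. For $\lambda>1$ we call it a \emph{field}. If $\delta_0,\delta_1$ are the unary indicators of $0$ and $1$, then $\delta_1\otimes\delta_0$ prescribes the direction of an edge. Neither of these binary signatures satisfies ARS.
\end{example}

We first recall the exact classification. Let $\mathscr A$ consist of the nonnegative functions that are constant on an affine subspace over $\mathbb Z_2$ and zero elsewhere. Let $\mathscr P$ consist of the products of nonnegative unary functions, binary equalities and binary disequalities. Both classes contain the zero function, and their nonzero members have affine supports. A \emph{paired restriction} of an EO signature $f$ is a function $f(x_1,\overline{x_1},\dots,x_d,\overline{x_d})$, formed after any permutation of the variables of $f$.

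\begin{definition}[Exactly solvable]\label{def:exact}
A set $\F$ of EO signatures is exactly solvable if it satisfies both conditions below.
\begin{enumerate}
\item[(E1)] Consider all strings $\alpha\oplus\beta\oplus\gamma\notin\supp(f)$ with $f\in\F$ and $\alpha,\beta,\gamma\in\supp(f)$. Either all of them have more $1$s than $0$s, or all of them have more $0$s than $1$s.
\item[(E2)] The paired restrictions of members of $\F$ all lie in $\mathscr A$, or all lie in $\mathscr P$.
\end{enumerate}
\end{definition}

For finite $\F$, the theorem of \cite{MWX,GSS} says that $\EO(\F)$ is computable in polynomial time if $\F$ is exactly solvable, and is \#P-hard otherwise.

We call a problem \emph{inapproximable} if, for every constant $\gamma>1$, computing a number in $[Z/\gamma,\gamma Z]$ is NP-hard. Such a problem has no FPRAS unless $\mathrm{NP}=\mathrm{RP}$. We call a signature \emph{matroidal} if its support is the set of bases of a matroid. Our main result covers the setting of \cite{ST}.

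\begin{theorem}\label{thm:main}
Let $\F$ be a finite set of 0-1 valued EO signatures that does not satisfy ARS.
\begin{enumerate}
\item If $\F$ is exactly solvable, then $\EO(\F)$ is computable in polynomial time.
\item Otherwise, if every member of $\F$ is matroidal, then $\EO(\F)$ is \#P-hard and has an FPRAS.
\item In all remaining cases $\EO(\F)$ is inapproximable.
\end{enumerate}
\end{theorem}

Applied to $\F\cup\{\delta_1\otimes\delta_0\}$, the theorem classifies \emph{every} finite 0-1 valued set $\F$, with or without ARS, on graphs in which some edges are already oriented.

\begin{example}
For $k\ge2$, let $f_k$ be the basic kernel of \cite{ST}. Its support is the balanced Hadamard code of length $2^k$, and three of its codewords sum to the all-1 string. Hence $\{f_k,\overline{f_\ell}\}$ violates (E1). Distinct codewords are at distance $2^{k-1}$, and $f_k$ is matroidal only for $k=2$. So the \#P-hard problem $\EO(\{f_k,\overline{f_\ell}\})$ has an FPRAS when $k=\ell=2$, and is inapproximable for all other $k,\ell\ge2$.
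\end{example}

The algorithm and the hardness result behind Theorem~\ref{thm:main} both hold with weights. The \emph{generating polynomial} of $f$ is $P_f=\sum_\alpha f(\alpha)x^\alpha$. The following notion is due to Br\"and\'en and Huh~\cite{BH}; see also \cite{AOV}.

\begin{definition}[Lorentzian]
A matroidal signature $f$ whose support strings have weight $d$ is Lorentzian if $d\le1$, or if every partial derivative of $P_f$ of order $d-2$ has a Hessian with at most one positive eigenvalue. We write $\Lor$ for the class of Lorentzian EO signatures, and put $\overline\Lor=\{\overline f\mid f\in\Lor\}$.
\end{definition}

\begin{theorem}\label{thm:fpras}
$\EO(\Lor)$ and $\EO(\overline\Lor)$ each have an FPRAS. The signatures may have unbounded arity and be given in the input as lists of their nonzero values.
\end{theorem}

\begin{theorem}\label{thm:hard}
Let $\F$ be a finite set of EO signatures that is not exactly solvable and does not satisfy ARS. If some member of $\F$ is not matroidal, then $\EO(\F)$ is inapproximable.
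\end{theorem}

The eigenvalue condition is an exact boundary. An arbitrarily small second positive eigenvalue, in a single derivative of a single signature, can be amplified to hardness.

\begin{theorem}\label{thm:max}
For every nonzero EO signature $f\notin\Lor$ there is a finite set $\mathcal G\subseteq\Lor$ such that $\EO(\mathcal G\cup\{f\})$ is inapproximable. In particular, some finite subset of $\Lor\cup\overline\Lor$ defines an inapproximable problem.
\end{theorem}

Thus $\Lor$ and $\overline\Lor$ behave for approximation as the two classes of \cite{ST} do for exact counting: each is tractable, and their union is hard.

Our last theorem treats arbitrary weights as the temperature varies. Call $f$ \emph{valuated} if $\log f$ is a valuated matroid. Explicitly, whenever $\alpha,\beta\in\supp(f)$ and $\alpha_i>\beta_i$, there must be $j$ with $\alpha_j<\beta_j$ and
\[
f(\alpha)f(\beta)\le f(\alpha-e_i+e_j)\,f(\beta+e_i-e_j).
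\]
Let $f^\tau$ denote the entrywise power, so that $\tau$ plays the role of inverse temperature.

\begin{theorem}\label{thm:temp}
Let $\F$ be any finite set of EO signatures, and put $\F_\tau=\{f^\tau\mid f\in\F\}\cup\{b_2\}$ for positive integers $\tau$. If $\F_1$ is exactly solvable, or if every member of $\F$ is valuated, then $\EO(\F_\tau)$ has an FPRAS for every $\tau$. Otherwise it is inapproximable for all sufficiently large $\tau$.
\end{theorem}

We now relate these results to earlier work. For arity four with ARS, Cai, Liu and Lu~\cite{CLL} proved hardness in the ordered phases of the six-vertex model and gave an FPRAS in part of the disordered phase. Their algorithm builds on McQuillan's windability~\cite{McQ13}. The use of a failed exchange axiom to copy variables goes back to Feder~\cite{Feder}, and to McQuillan~\cite{McQ12} for approximate counting with arbitrary variable weights. Theorem~\ref{thm:hard} assumes no auxiliary weights. For pairings of log-concave polynomials, approximations within an exponential factor were obtained in \cite{AOV}.

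The closest algorithmic result is OpenAI's FPRAS for common bases of two matroids~\cite{OAI}. It already implies the FPRAS in case 2 of Theorem~\ref{thm:main}, and Theorem~\ref{thm:fpras} is a weighted counterpart. Annealing with learned weights for defective states is due to Jerrum, Sinclair and Vigoda~\cite{JSV}. To our understanding, the idea of analyzing such a chain through a recursive transport estimate and a Hessian with one positive eigenvalue comes from \cite{OAI}, and we claim no originality for it. We give a full proof in the weighted setting. The principal new contributions are the classifications in Theorems~\ref{thm:main} and~\ref{thm:temp} and the maximality in Theorem~\ref{thm:max}.

Two cases are not settled here. The first is that of sets satisfying ARS when no edge direction can be prescribed. The second is that of weighted matroidal sets contained in neither $\Lor$ nor $\overline\Lor$, at a fixed temperature. Theorem~\ref{thm:max} does not say that a non-Lorentzian signature is hard by itself.

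Section~\ref{sec:pre} collects definitions and known facts. Section~\ref{sec:alg} proves Theorem~\ref{thm:fpras}. Section~\ref{sec:char} characterizes Lorentzian signatures in terms of gadgets. Section~\ref{sec:hard} uses those gadgets to prove the remaining theorems.

\section{Preliminaries}\label{sec:pre}

\subsection{Definitions and notations}

We identify a binary string with the set of positions of its $1$s. We write $\neq_{2k}$ for the indicator of $\{1^k0^k,0^k1^k\}$. It is not matroidal when $k\ge2$.

A \emph{gadget} is an instance in which some variables are left unconnected. Summing over the orientations of its edges gives its signature. Attaching a path of $r$ copies of $b_\lambda$ to a variable $x_i$ multiplies a signature by $\lambda^{rx_i}$, or by $\lambda^{r(1-x_i)}$ if the copies are reversed.

If $\delta_1\otimes\delta_0$ is available, we may use $\delta_0$ and $\delta_1$ separately in any gadget over EO signatures whose resulting signature is nonzero and EO. Indeed, counting the $1$s in a nonzero term shows that $\delta_0$ and $\delta_1$ occur equally often, so they can be grouped in pairs.

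An EO signature $g$ is a \emph{limit} over $\F$ if, in time polynomial in $r$, one can construct a gadget over $\F$ and a positive rational scalar whose product is entrywise within $2^{-r}$ of $g$. We say that $\F$ \emph{simulates} $g$ if $g$ is reached by adjoining limits a finite number of times. For example, a field simulates $\delta_1\otimes\delta_0$.

\begin{lemma}\label{lem:limit}
If a finite set $\F$ simulates $g$ and $\EO(\F\cup\{g\})$ is inapproximable, then so is $\EO(\F)$.
\end{lemma}

\begin{proof}
It suffices to treat one limit. There is a constant $c$ such that an instance of size $N$ has value $0$ or at least $2^{-cN}$, and such that replacing every $g$ by its $r$-th scaled gadget changes the value by at most $2^{cN-r}$. Take $r=2cN+O(1+\log\gamma)$ large enough. A $\gamma$-approximation of the new value then decides whether the old value is zero. If it is nonzero, we obtain a $2\gamma$-approximation.
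\end{proof}

\begin{lemma}[Lemma 5.7 in \cite{CFS}; see also \cite{ST}]\label{lem:pair}
If all strings of an affine subspace of $\mathbb Z_2^{2d}$ have weight $d$, then the coordinates can be partitioned into pairs that take opposite values throughout the subspace.
\end{lemma}

\subsection{Matroids and Lorentzian polynomials}

We use the following results of \cite{BH}, where Lorentzian polynomials are defined without the multi-affine restriction. The zero polynomial is counted as Lorentzian.
\begin{enumerate}
\item[(L1)] Lorentzian polynomials are closed under products, derivatives in nonnegative directions, and nonnegative linear substitutions (Corollaries 2.32 and 2.11, Theorem 2.10). Those of a given degree in given variables form a closed set (Theorem 2.25).
\item[(L2)] The Hessian of a Lorentzian quadratic has at most one positive eigenvalue.
\item[(L3)] Valuated signatures are Lorentzian (Theorem 3.14). This includes all 0-1 valued matroidal signatures.
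\end{enumerate}
Joining variables $c,d$ by an edge acts on a generating polynomial by applying $\partial_c+\partial_d$ and then setting $x_c=x_d=0$. We call this \emph{contracting} $\{c,d\}$. By (L1) it preserves the Lorentzian property.

We also need two facts about matroids.
\begin{enumerate}
\item[(M1)] A nonempty set of strings of equal weight is the set of bases of a matroid if and only if every edge of its convex hull joins strings at Hamming distance $2$~\cite{GGMS}.
\item[(M2)] A matroidal signature is valuated if the defining inequality holds for all support strings $\alpha,\beta$ at Hamming distance $4$~\cite[Theorem 6.4]{Murota}.
\end{enumerate}

\section{An annealing algorithm}\label{sec:alg}

In this section we prove Theorem~\ref{thm:fpras}. Reversing all edges exchanges $\Lor$ and $\overline\Lor$, so we only consider $\Lor$. Take an instance with $m\ge2$ edges, numbered $1,\dots,m$. Let $U$ be the set of its $2m$ edge ends, and regard each edge as a two-element subset of $U$. A \emph{transversal} of a set of edges consists of one end from each. When no set is named, all edges are meant. The signature $F=\bigotimes_v f_v$ is Lorentzian of weight $m$, and our task is to approximate the sum of $F$ over transversals.

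We first deform $F$ to a positive Lorentzian signature. We then show that a Markov chain on transversals and near-transversals converges quickly from suitable initial distributions. Finally we use the chain to undo the deformation gradually.

\subsection{Positive weights and defective states}

\begin{lemma}\label{lem:soft}
For rational $0<q\le1$, the function $w_q(S)=\sum_B F(B)\,q^{|S\setminus B|}$ on the $m$-subsets $S$ of $U$ is positive, Lorentzian and computable in polynomial time.
\end{lemma}

\begin{proof}
Positivity is clear. The sum factors over the vertices, so it is easy to compute. Introduce variables $x_t,y_t$ for $t\in U$ and put
\[
H(x,y)=\sum_{|S|+|S'|=2m}q^{|S\cap S'|}x^Sy^{S'}.
\]
Its support is a uniform matroid. Up to positive scalings of the variables, each nonzero quadratic derivative has Hessian $J-I-(1-q)\Pi$. Here $J$ is the all-ones matrix and $\Pi$ is the adjacency matrix of a matching. Since $I+(1-q)\Pi$ is positive semidefinite, $H$ is Lorentzian. In $P_F(z)H(x,y)$, contract $\{z_t,y_t\}$ for every $t\in U$. This forces $S'=U\setminus B$ and leaves the generating polynomial of $w_q$.
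\end{proof}

Until Section~\ref{sec:anneal}, fix $w=w_q$. Let $\Omega_0$ be the family of transversals. For $i\ne j$, let $\Omega_{ij}$ consist of the sets with no end of edge $i$, both ends of edge $j$, and one end of each other edge. The members of these families are the \emph{states}. Write $Z=w(\Omega_0)$ and $Z_{ij}=w(\Omega_{ij})$ for the total weights.

\begin{lemma}\label{lem:triangle}
For distinct $i,j,k$ we have $4Z_{ij}Z_{ji}\le Z^2$ and $Z_{ik}Z_{kj}\le ZZ_{ij}$.
\end{lemma}

\begin{proof}
Contract all edges but $i,j$ in $P_w$. Substitute $x$ for both ends of $i$ and $y$ for both ends of $j$. The result is $Z_{ji}x^2+Zxy+Z_{ij}y^2$, and (L2) gives the first inequality.

Next keep the edges $i,j,k$, with variables $x,y,z$, and differentiate the resulting cubic by $y$. The Hessian is
\[
\begin{pmatrix}2Z_{ki}&2Z_{kj}&Z\\ 2Z_{kj}&0&2Z_{ij}\\ Z&2Z_{ij}&2Z_{ik}\end{pmatrix}.
\]
It has exactly one positive eigenvalue, so its determinant $8(ZZ_{ij}Z_{kj}-Z_{ik}Z_{kj}^2-Z_{ki}Z_{ij}^2)$ is nonnegative. The second inequality follows.
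\end{proof}

Call positive multipliers $\omega_{ij}$ \emph{good} if $Z/4\le\omega_{ij}Z_{ij}\le4Z$ for all $i\neq j$. Fix good multipliers. Put $\widehat w=w$ on $\Omega_0$ and $\widehat w=\omega_{ij}w$ on $\Omega_{ij}$. Two states are \emph{adjacent} if they share $m-1$ ends. For a real function $g$ on the states, define
\[
D=D(g)=\sum_{\{S,S'\}\text{ adjacent}}\min\{\widehat w(S),\widehat w(S')\}\,\bigl(g(S)-g(S')\bigr)^2 .
\]

\subsection{A transport inequality}

We bound differences between averages of $g$ in terms of $D$. For a set $A$ of ends and a set $W$ of edges avoiding $A$, let $[A;W]$ be the family of all unions of $A$ with a transversal of $W$. We write $A+t$ for $A\cup\{t\}$ and $W-k$ for $W\setminus\{k\}$.

Fix an edge $i$, a set $W$ of edges with $i\notin W$, and a transversal $C$ of the edges outside $W\cup\{i\}$. Let $T$ consist of the two ends of $i$ and the partners of the ends in $C$. For $t\in T$, the family $[C+t;W]$ lies in $\Omega_0$ if $t\in i$, and in $\Omega_{ij}$ if $t$ belongs to an edge $j\ne i$. Let $\omega_t$ be $1$ or $\omega_{ij}$ accordingly. Put
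\[
z_t=w[C+t;W],\qquad G_t=\sum_{S\in[C+t;W]}w(S)g(S).
\]
For $u\in\mathbb R^T$ and $k\in W$, put
\[
Q_k(u)=\sum_{\{t,t'\}\subseteq T,\ t\ne t'}u_tu_{t'}\,w[C+t+t';W-k],\qquad
R(C,u)=\sum_{t\in T}\frac{u_t^2z_t}{\omega_t}-2\sum_{k\in W}\frac{Q_k(u)}{\omega_{ik}}.
\]
Let $D_C$ be the part of $D$ in which $S\cap S'$ contains $C$ and is a transversal of all edges other than $i$.

\begin{lemma}\label{lem:transport}
If $\sum_tu_tz_t=0$, then $R(C,u)\ge0$ and $\bigl(\sum_tu_tG_t\bigr)^2\le R(C,u)\,D_C$.
\end{lemma}

\begin{proof}
We use induction on $|W|$. If $W=\emptyset$, the states $C+t$ are pairwise adjacent. Choose $t^*$ maximizing $\omega_tz_t=\widehat w(C+t)$. Then $\sum_tu_tG_t=\sum_tu_tz_t\bigl(g(C+t)-g(C+t^*)\bigr)$, and Cauchy--Schwarz gives the claim.

Otherwise choose an edge $e=\{c,d\}\in W$. Differentiate $P_w$ by the ends in $C$ and contract the edges in $W-e$. We obtain a Lorentzian quadratic
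\[
p(x,x_c,x_d)=Q_e(x)+x_cL_c(x)+x_dL_d(x)+\zeta x_cx_d\qquad(x\in\mathbb R^T),
\]
where $\zeta=w[C+c+d;W-e]>0$ and $L_c,L_d$ are linear. We have $L_c(u)+L_d(u)=\sum_tu_tz_t=0$. Put $s=L_c(u)/\zeta$.

Both $\partial_cp$ and $\partial_dp$ vanish at $(u,s,-s)$. With respect to the Hessian, this vector is therefore orthogonal to $(0,1,1)$, where $p$ is positive. By (L2),
\begin{equation}\label{eq:key}
Q_e(u)+\zeta s^2=p(u,s,-s)\le0 .
\end{equation}

Now apply the induction hypothesis twice, with $W-e$ in place of $W$. For $C+c$, use the vector $u^c$ that extends $u$ by the value $-s$ at $d$. For $C+d$, use the vector $u^d$ that extends $u$ by the value $s$ at $c$. The hypotheses hold because $L_c(u)-\zeta s=0=L_d(u)+\zeta s$. The two new coordinates refer to the same family $[C+c+d;W-e]$ and have opposite signs. So the two linear expressions bounded by induction add up to $\sum_tu_tG_t$.

For $k\in W-e$, the new coordinates contribute $-s\ell_k$ and $s\ell_k$ to the two new forms $Q_k$, where
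\[
\ell_k=\sum_{t\in T}u_t\,w[C+c+d+t;W-e-k].
\]
These contributions cancel, and the other terms add up to $Q_k(u)$. Hence, by \eqref{eq:key},
\[
R(C+c,u^c)+R(C+d,u^d)=R(C,u)+\frac{2\bigl(\zeta s^2+Q_e(u)\bigr)}{\omega_{ie}}\le R(C,u).
\]
In particular $R(C,u)\ge0$. Since $D_C=D_{C+c}+D_{C+d}$, Cauchy--Schwarz finishes the induction.
\end{proof}

Take $u_t=1/z_t$ and $u_{t'}=-1/z_{t'}$, with all other coordinates zero. The lemma gives
\begin{equation}\label{eq:pair}
\Bigl(\frac{G_t}{z_t}-\frac{G_{t'}}{z_{t'}}\Bigr)^2\le
D_C\Bigl(\frac1{\omega_tz_t}+\frac1{\omega_{t'}z_{t'}}+\frac2{z_tz_{t'}}\sum_{k\in W}\frac{w[C+t+t';W-k]}{\omega_{ik}}\Bigr).
\end{equation}
Let $\mu=w/Z$ on $\Omega_0$. Let $g_0$ and $g_{ij}$ be the $w$-weighted averages of $g$ on $\Omega_0$ and $\Omega_{ij}$.

\begin{lemma}\label{lem:poincare}
We have $\E_\mu|g-g_0|\le2m^{3/2}\sqrt{D/Z}$ and $|g_{ij}-g_0|\le14m^{3/2}\sqrt{D/Z}$.
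\end{lemma}

\begin{proof}
Reveal a transversal drawn from $\mu$ one edge at a time. Then $g-g_0=\sum_i\Delta_i$, where $\Delta_i$ is the change in the conditional expectation of $g$ at edge $i=\{a,b\}$. For a transversal $C$ of the edges $1,\dots,i-1$, put $h_C=z_az_b/(z_a+z_b)$. Let $R_C$ be the last factor in \eqref{eq:pair} for $(t,t')=(a,b)$. Then
\[
\E_\mu|\Delta_i|=\frac2Z\sum_Ch_C\Bigl|\frac{G_a}{z_a}-\frac{G_b}{z_b}\Bigr|
\le\frac2Z\Bigl(\sum_Ch_C^2R_C\Bigr)^{1/2}D^{1/2},
\]
because $\sum_CD_C\le D$. As $C$ varies, the families $[C+a+b;W-k]$ are disjoint subfamilies of $\Omega_{ki}$. Also $h_C\le(z_a+z_b)/4$ and $h_C^2\le z_az_b/4$. Goodness and Lemma~\ref{lem:triangle} give
\[
\sum_Ch_C^2R_C\le\frac Z4+\frac12\sum_{k>i}Z_{ki}\cdot\frac{4Z_{ik}}Z\le mZ .
\]
Summing over $i$ proves the first inequality.

For the second, choose ends $a\in i$ and $c\in j$ that occur together with $\mu$-probability at least $1/4$. Write $j=\{c,d\}$. Apply \eqref{eq:pair} with $C=\{c\}$ and $(t,t')=(a,d)$. Here $z_a\ge Z/4$, $z_d=Z_{ij}$ and $G_d/z_d=g_{ij}$. Moreover $[C+a+d;W-k]\subseteq\Omega_{kj}$. By Lemma~\ref{lem:triangle}, the last factor in \eqref{eq:pair} is at most
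\[
\frac4Z+\frac4Z+\frac8{ZZ_{ij}}\sum_{k\ne i,j}Z_{kj}\cdot\frac{4Z_{ik}}Z\le\frac{32m}Z .
\]
Finally $|G_a/z_a-g_0|\le4\,\E_\mu|g-g_0|$, and $\sqrt{32}+8<14$.
\end{proof}

\subsection{The Markov chain}

Let $K$ be the following chain on the states. With probability $1/2$ stay at $S$. Otherwise form $S'$ by exchanging a uniform element of $S$ with a uniform element of $U\setminus S$. If $S'$ is a state, move there with probability $\min\{1,\widehat w(S')/\widehat w(S)\}$.

The chain is reversible for $\pi=\widehat w/\Lambda$, where the normalizing constant satisfies $\Lambda\le4m^2Z$. Its eigenvalues lie in $[0,1]$. Each of the families $\Omega_0,\Omega_{ij}$ has $\pi$-probability at least $1/(16m^2)$, and $\pi(\Omega_0)\le2/3$.

\begin{lemma}\label{lem:mix}
Suppose the initial distribution $\nu$ has a density $\varphi=\nu/\pi\le8m^2$ that is constant on each $\Omega_{ij}$. After $t$ steps, the total variation distance from $\pi$ is at most $5m^4t^{-1/4}$.
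\end{lemma}

\begin{proof}
Work in $L^2(\pi)$ and put $g=K^{2t}\varphi$. Since $x^{4t}(1-x)\le1/(4t)$ on $[0,1]$ and $\|\varphi\|^2\le8m^2$,
\[
\frac DZ=\frac{2m^2\Lambda}Z\langle g,(I-K)g\rangle\le8m^4\cdot\frac{8m^2}{4t}=\frac{16m^6}t .
\]
On each $\Omega_{ij}$, both $\nu$ and $\pi$ are proportional to $w$. On $\Omega_0$ we have $\nu\le8m^2\mu$. So Lemma~\ref{lem:poincare} yields
\[
\|K^t\varphi-1\|^2=(\E_\nu g-g_0)-(\E_\pi g-g_0)\le(16m^2+28)\,m^{3/2}\sqrt{D/Z}\le\frac{100m^8}{\sqrt t}.
\]
The total variation distance is at most $\frac12\|K^t\varphi-1\|$.
\end{proof}

\subsection{Learning the multipliers}\label{sec:anneal}

\begin{proof}[Proof of Theorem~\ref{thm:fpras}]
Let $0<\varepsilon<1$ be the required relative error. At \emph{stage} $r$ use $q_r=(1-\frac1{2m})^r$, and mark the objects of that stage by a superscript $(r)$. Pointwise,
\begin{equation}\label{eq:step}
\tfrac12w^{(r)}\le w^{(r+1)}\le w^{(r)} .
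\end{equation}
Let $Z^*$ be the value of the instance. Put $A=\sum_BF(B)$, and let $a$ be the least positive value of $F$. Both are products over the vertices. Either $Z^*=0$ or $Z^*\ge a$. Moreover $Z^{(0)}=2^mA$ and $0\le Z^{(r)}-Z^*\le q_r2^mA$. Choose a polynomially bounded $L$ with $q_L2^mA\le\varepsilon a/10$. It suffices to estimate $Z^{(L)}$ with relative error $\varepsilon/3$, and to output $0$ if the estimate is below $a/2$.

Suppose we know good multipliers for the stages $1,\dots,r$. A \emph{block} is a run of $t$ steps of a chain, where $t$ will be chosen below. To sample from $\mu^{(r)}$, start with a uniform transversal, which has law $\mu^{(0)}$. For $s=1,\dots,r$, run blocks of $K^{(s)}$ until a block ends in $\Omega_0$. To sample from $\pi^{(r)}$, stop instead after the first block of stage $r$. Each sample is generated from scratch.

First consider the ideal process in which every block of stage $s$ returns an independent sample from $\pi^{(s)}$. Its samples are exact, and a stage takes at most $4m^2$ blocks in expectation. With polynomially many samples, we can do both of the following, with total failure probability at most $1/(100L)$.
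\begin{enumerate}
\item Estimate $Z^{(r+1)}/Z^{(r)}=\E_{\mu^{(r)}}[w^{(r+1)}/w^{(r)}]$ with relative error $\varepsilon/(10L)$. The random variable lies in $[\frac12,1]$.
\item Estimate every ratio $Z^{(r)}/Z^{(r)}_{ij}=\omega^{(r)}_{ij}\pi^{(r)}(\Omega_0)/\pi^{(r)}(\Omega_{ij})$ within a factor $2$. By \eqref{eq:step}, these estimates are good multipliers for stage $r+1$.
\end{enumerate}
For $r=0$ the ratios in item 2 are known to equal $4$, since $w^{(0)}$ is constant. Multiplying $Z^{(0)}$ by the estimates in item 1 for $r<L$ gives the desired estimate of $Z^{(L)}$. If we stop after a suitable polynomial number $N$ of blocks, the ideal process succeeds with probability at least $0.9$.

We compare this with the real process by making the blocks ideal one at a time, in order of execution. For the analysis, declare failure as soon as multipliers that are not good are used. Consider a block of stage $s$ all of whose predecessors are ideal. Condition on the data that the algorithm retains, other than the current state. The initial state of the block then has law $\mu^{(s-1)}$, or law $\pi^{(s)}$ conditioned on the complement of $\Omega_0$. Both laws satisfy the hypothesis of Lemma~\ref{lem:mix}. For the first, \eqref{eq:step} gives $\mu^{(s-1)}\le2\mu^{(s)}\le8m^2\pi^{(s)}$. The second has density at most $3$.

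The initial state is discarded after the block. So making this block ideal changes the probability of success by at most $5m^4t^{-1/4}$. A polynomial $t$ makes the sum of these $N$ errors at most $0.1$. The rational transition probabilities can be implemented with fair coins with negligible further error. The algorithm therefore succeeds with probability at least $3/4$.
\end{proof}

\section{Characterization of Lorentzian signatures}\label{sec:char}

The signature $\neq_4$ copies the direction of one edge to another. We show that $\Lor$ is a maximal class in which such copying is impossible.

\begin{theorem}\label{thm:char}
A nonzero EO signature $f$ lies outside $\Lor$ if and only if $\mathcal G\cup\{f\}$ simulates $\neq_4$ for some finite $\mathcal G\subseteq\Lor$.
\end{theorem}

By (L1), signatures in $\Lor$ simulate only Lorentzian signatures, and $\neq_4$ is not one of them. This proves one direction. For the other, Section~\ref{sec:nonmat} treats signatures that are not matroidal. Section~\ref{sec:eig} treats a second positive eigenvalue.

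\subsection{Supports that are not matroids}\label{sec:nonmat}

\begin{lemma}\label{lem:chain}
Let $G$ be an EO signature of arity $4$, and let $\eta$ be the largest of its values at $1010,0101,1001,0110$. If $G(1100)G(0011)>4\eta^2$, then $\{G\}$ simulates $\neq_4$.
\end{lemma}

\begin{proof}
Let $G'(x_1,x_2,x_3,x_4)=G(x_3,x_4,x_1,x_2)$. Form a chain of $2r$ vertices labeled alternately by $G$ and $G'$, joining variables $3,4$ of each to variables $1,2$ of the next. Its values at $1100$ and $0011$ both equal $(G(1100)G(0011))^r$. Its other values are at most $(2\eta)^{2r}$. After scaling, it converges to $\neq_4$ at an exponential rate.
\end{proof}

\begin{lemma}\label{lem:nonmat}
If a nonzero EO signature $f$ is not matroidal, then $f$ together with any field simulates $\neq_4$.
\end{lemma}

\begin{proof}
By (M1), the convex hull of $\supp(f)$ has an edge whose endpoints $\alpha,\beta$ are at distance $2k\ge4$. Choose an integer vector $c$ such that $c\cdot x$ is maximized on $\supp(f)$ exactly at $\alpha$ and $\beta$. With the field $b_\lambda$ we realize $f(x)\lambda^{r\,c\cdot x}$ up to a scalar. So the restriction of $f$ to $\{\alpha,\beta\}$ is a limit.

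Among the coordinates where $\alpha$ and $\beta$ agree, $0$ and $1$ occur equally often. Join these coordinates in opposite pairs. Among the other coordinates, join $k-2$ pairs on which $\alpha$ takes opposite values. After reordering, the resulting signature has support $\{1100,0011\}$, and Lemma~\ref{lem:chain} applies.
\end{proof}

\subsection{Amplifying a second positive eigenvalue}\label{sec:eig}

The amplification uses a signature on the boundary of the Lorentzian class.

\begin{definition}[Factorial signature]
The signature $\kappa_{M,s}$ has $M$ left and $M$ right variables, where $s\le M$. It is supported on the strings with exactly $s$ zeros. If $j$ of the zeros are on the right, its value is $j!\,(s-j)!$.
\end{definition}

\begin{lemma}\label{lem:kappa}
Every $\kappa_{M,s}$ is Lorentzian. The signature $\overline{\kappa_{3,2}}$ is not.
\end{lemma}

\begin{proof}
The support is a uniform matroid. A nonzero quadratic derivative involves $p$ left variables $x_i$ and $p'$ right variables $y_j$, where $p+p'=s+2$. Divided by $p!\,p'!$, it equals
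\[
\sum_{i<i'}\frac{x_ix_{i'}}{p(p-1)}+\sum_{i,j}\frac{x_iy_j}{pp'}+\sum_{j<j'}\frac{y_jy_{j'}}{p'(p'-1)},
\]
with empty sums omitted. Let $X$ and $Y$ be the averages of the $x_i$ and of the $y_j$, an empty average being $0$. Since $\sum_ix_i^2\ge pX^2$, the first sum is at most $X^2/2$. Likewise the third is at most $Y^2/2$. So the form is at most $(X+Y)^2/2$ for all real arguments, and it has at most one positive eigenvalue.

The polynomial of $\overline{\kappa_{3,2}}$ is quadratic with Hessian
$\left(\begin{smallmatrix}2(J-I)&J\\J&2(J-I)\end{smallmatrix}\right)$, in blocks of size $3$. Two of its eigenvalues are $7$ and $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $f\notin\Lor$. Fields belong to $\Lor$, so by Lemma~\ref{lem:nonmat} we may assume that $f$ is matroidal. Put $\delta_1\otimes\delta_0$ into $\mathcal G$. In the construction we may then use Lorentzian signatures that are not EO. Such a signature becomes a member of $\Lor$ when tensored with suitably many copies of $\delta_0$ or $\delta_1$, and the extra variables are removed by pinning.

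Pinning suitable variables of $f$ to $1$ gives a signature $h$, of some arity $n\ge2$, with $P_h(x)=\frac12x^{\mathsf T}Ax$, where $A$ has two positive eigenvalues. There are positive real vectors $u,v$ with
\[
u^{\mathsf T}Au=v^{\mathsf T}Av=2,\qquad u^{\mathsf T}Av=2\rho,\qquad0<\rho<1 .
\]
To find them, choose $y$ with $\mathbf 1^{\mathsf T}Ay=0$ and $y^{\mathsf T}Ay>0$, and rescale $\mathbf 1$ and $\mathbf 1+\epsilon y$ for a small $\epsilon>0$.

To the $i$-th variable of $h$, attach the variable $z$ of a ternary signature with polynomial $z+u_i\ell_i+v_ir_i$. This polynomial is linear, hence Lorentzian. The resulting gadget has polynomial $P_h(u_1\ell_1+v_1r_1,\dots,u_n\ell_n+v_nr_n)$. Take $N$ copies of it. Every assignment in their joint support has $2N$ ones. The total weight of the assignments with $j$ ones among the variables $r_i$ is
\[
c_j=[x^j]\,(1+2\rho x+x^2)^N .
\]
Join all variables $\ell_i$ to left variables, and all variables $r_i$ to right variables, of one copy of $\kappa_{nN+2,\,2N+2}$. Two left variables $x_1,x_2$ and two right variables $x_3,x_4$ remain. The resulting signature $G$ is EO. On a balanced string with $e$ zeros among $x_3,x_4$, its value is
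\[
G_e=\sum_{j=0}^{2N}c_j\,(j+e)!\,(2N+2-j-e)!.
\]
The terms $j=0$ and $j=2N$ show that $G_0,G_2\ge(2N+2)!$.

We claim that $G_1=o((2N+2)!)$ as $N\to\infty$. Put $p_j=c_j/\binom{2N}j$. Then $p_j=p_{2N-j}$, and $p_j\le1$ because $\rho<1$. Let $1\le j\le N$ and $\theta=j/(2N)$. Since $j$ is a mode of the corresponding binomial distribution, $\binom{2N}j\theta^j(1-\theta)^{2N-j}\ge1/(2N+1)$. On the other hand,
\[
c_j\theta^j(1-\theta)^{2N-j}\le\bigl(1-2(1-\rho)\theta(1-\theta)\bigr)^N\le\exp\bigl(-(1-\rho)j/2\bigr).
\]
Hence $p_j\le\min\{1,(2N+1)\exp(-(1-\rho)j/2)\}$, and $\sum_{j\le N}(j+1)p_j=O(\log^2N)$. It follows that
\[
\frac{G_1}{(2N)!}=\sum_{j=0}^{2N}p_j\,(j+1)(2N+1-j)=O(N\log^2N)=o(N^2),
\]
which proves the claim.

Fix $N$ such that $G_0G_2>4G_1^2$. This strict inequality persists when $u,v$ are replaced by nearby positive rational vectors. Let $\mathcal G$ contain the finitely many auxiliary signatures used, padded to be EO. By Lemma~\ref{lem:chain}, $\mathcal G\cup\{f\}$ simulates $\neq_4$.
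\end{proof}

\section{Hardness results}\label{sec:hard}

The proof has three parts. First, a set that is not exactly solvable yields paired restrictions outside $\mathscr A$ and outside $\mathscr P$. Second, in the absence of ARS, a restriction outside $\mathscr A$ produces a field. Third, a restriction outside $\mathscr P$, together with a field and $\neq_4$, encodes an NP-hard optimization problem.

\begin{lemma}\label{lem:witness}
Suppose $\F$ is not exactly solvable. Then some tensor product of members of $\F$ has a paired restriction outside $\mathscr A$, and some such product has one outside $\mathscr P$.
\end{lemma}

\begin{proof}
This is immediate if (E2) fails, so suppose (E1) fails. Then some $f\in\F$ has three support strings whose sum lies outside $\supp(f)$ and has weight $a\ge0$ below half the arity. Some $g\in\F$ has three support strings whose sum lies outside $\supp(g)$ and has weight $b\ge0$ above half the arity.

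Take $f$ if $a=0$, take $g$ if $b=0$, and otherwise take $f^{\otimes b}\otimes g^{\otimes a}$ with the concatenated strings. In each case we have three support strings whose sum is balanced and lies outside the support. These four strings form an affine subspace, so they respect a common pairing by Lemma~\ref{lem:pair}. The support of the corresponding paired restriction is not affine. That restriction lies in neither $\mathscr A$ nor $\mathscr P$.
\end{proof}

For a nonnegative function $h$ and a partial assignment $\sigma$, write $h(\sigma)$ for the sum of $h$ over all completions of $\sigma$.

\begin{lemma}\label{lem:marginal}
If $h\notin\mathscr A$, then there are a partial assignment $\sigma$ and an unassigned variable $x_i$ such that $h(\sigma,x_i=0)$ and $h(\sigma,x_i=1)$ are positive and unequal.
\end{lemma}

\begin{proof}
Suppose there is no such pair. We show that $h\in\mathscr A$ by induction on the arity, the case of arity $0$ being trivial. The two restrictions $x_1=0$ and $x_1=1$ lie in $\mathscr A$ by induction. If one is zero, we are done. Otherwise let $R_0,R_1$ be their affine supports.

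Call a set $I$ of coordinates \emph{free} for $R_b$ if $R_b$ projects onto $\{0,1\}^I$. We claim that $R_0$ and $R_1$ have the same free sets. If not, some $I$ is free for both while $I\cup\{i\}$ is free for exactly one. Let $\sigma$ be any assignment to $I$. Given $\sigma$, the variable $x_i$ is uniform on one of the two supports and constant on the other. This contradicts our assumption.

The minimal sets that are not free are the supports of the minimal parity checks, and these checks span all parity checks. So $R_0$ and $R_1$ are cosets of the same linear space. Since $h(x_1=0)=h(x_1=1)$, the two restrictions take the same nonzero value. Hence $h\in\mathscr A$.
\end{proof}

\begin{lemma}\label{lem:field}
If $\F$ is not exactly solvable and does not satisfy ARS, then it simulates a field.
\end{lemma}

\begin{proof}
We begin with an observation from \cite{ST}. Let $f$ have arity at least $4$, and put $\Delta=f-\overline f$. If every signature obtained from $f$ by one self-loop satisfies ARS, then $\Delta(\alpha)+\Delta(\alpha')=0$ for all balanced strings $\alpha,\alpha'$ at distance $2$. Up to the order of coordinates, each balanced string belongs to a triple $001\theta,010\theta,100\theta$. Thus $\Delta=0$.

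Consequently, repeated self-loops on a suitable member of $\F$ give a binary signature whose values at $01$ and $10$ differ. If both are positive, it is a field up to a scalar and the order of its variables.

Otherwise we have $\delta_1\otimes\delta_0$. Take a paired restriction $h\notin\mathscr A$ from Lemma~\ref{lem:witness}, and take $\sigma,x_i$ from Lemma~\ref{lem:marginal}. In the underlying tensor product, pin the pairs assigned by $\sigma$, leave the pair of $x_i$ unconnected, and close every other pair by an edge. The result is a binary EO signature with two positive unequal values.
\end{proof}

The next lemma combines the encoding of \#CSP from \cite{CFS} with a familiar argument for functions outside $\mathscr P$; compare \cite{BDGJM}. We give the details because only one field is available.

\begin{lemma}\label{lem:csp}
Suppose a finite set $\F$ is not exactly solvable and simulates both a field and $\neq_4$. Then $\EO(\F)$ is inapproximable.
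\end{lemma}

\begin{proof}
By Lemma~\ref{lem:limit} we may assume that $\F$ contains $b_\lambda$, $\delta_1\otimes\delta_0$ and $\neq_4$. A self-loop on $\neq_4$ gives $\neq_2$, and joining $\neq_{2k}$ to $\neq_4$ by one edge gives $\neq_{2k+2}$.

Represent a Boolean variable with $k$ occurrences by $\neq_{2k}$, which supplies one pair $(x,\overline x)$ for each occurrence. In this way we can express the partition function of any system of constraints that are paired restrictions applied to literals. In particular we may negate, pin and sum out variables, and apply the unary weight $\lambda^{-rx}$ up to a scalar.

Take $h\notin\mathscr P$ from Lemma~\ref{lem:witness}. Repeatedly sum out a variable that is constant on the support, or always equal or always opposite to another variable. This keeps $h$ outside $\mathscr P$, so we may assume that no such variable remains.

\emph{Case 1: $h$ is positive everywhere.} Since $\log h$ is not a sum of unary functions, pinning all but two variables gives some $h'$ with $h'(00)h'(11)\ne h'(01)h'(10)$. After negating a variable if necessary, the left side is smaller. Then $h'(x,y)h'(\overline x,\overline y)$ takes a value $a>0$ when $x=y$ and a value $a'>a$ when $x\ne y$. Put $r$ copies of this constraint on each edge of a graph $(V,E)$ with maximum cut $k$. The partition function lies between $1$ and $2^{|V|}$ times $a^{r|E|}(a'/a)^{rk}$. For a suitable $r=O(|V|+\log\gamma)$, a $\gamma$-approximation determines $k$.

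\emph{Case 2: $h$ has a zero.} Choose a minimal set of variables onto which the support does not project fully, and sum out the others. We obtain a function $h'$ of $s\ge2$ variables. After negations, $h'(0^s)=0$. By minimality, $h'$ is positive on every string of weight $1$.

If $s=2$, then $h'(11)>0$, because the two variables are not always opposite. Placed on the edges of a graph, $h'$ is supported on the vertex covers. Give each vertex the weight $\lambda^{-rx}$.

If $s\ge3$, pin all but three variables to $0$. Place the resulting function on the clauses of an instance of positive 1-in-3 SAT, which is NP-complete~\cite{Schaefer}. Give each occurrence of a variable the weight $\lambda^{-rx}$. An assignment in the support has at least one true occurrence per clause, and equality holds exactly for the solutions of the instance.

In either construction, let $k$ be the least exponent of $\lambda^{-r}$ in a nonzero term. If there is no nonzero term, the approximation is $0$ and the instance has no solution. Otherwise the partition function is $\lambda^{-rk}$ up to a factor $2^{O(N)}$ independent of $r$, where $N$ is the size of the instance. So for a suitable $r=O(N+\log\gamma)$, a $\gamma$-approximation determines $k$. This solves minimum vertex cover or positive 1-in-3 SAT.
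\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemma~\ref{lem:field}, $\F$ simulates a field. By Lemma~\ref{lem:nonmat}, it then simulates $\neq_4$. Apply Lemma~\ref{lem:csp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statements about exact computation are from \cite{MWX,GSS}. The FPRAS follows from (L3) and Theorem~\ref{thm:fpras}. The third case is Theorem~\ref{thm:hard}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Take $\mathcal G$ from Theorem~\ref{thm:char}, and add $b_2$ and $g_4$, which both lie in $\Lor$. The signature $g_4$ violates (E1), since $1100\oplus1010\oplus1001=1111$ and $0110\oplus0101\oplus0011=0000$. So Lemma~\ref{lem:csp} applies to $\mathcal G\cup\{f\}$. For the last assertion take $f=\overline{\kappa_{3,2}}\otimes\delta_1^{\otimes2}$, which lies in $\overline\Lor\setminus\Lor$ by Lemma~\ref{lem:kappa}.
\end{proof}

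\begin{proof}[Proof of Theorem~\ref{thm:temp}]
Supports and membership in $\mathscr A$ or $\mathscr P$ are unchanged by positive powers. So $\F_\tau$ is exactly solvable if and only if $\F_1$ is. Powers of valuated signatures are valuated. The algorithmic assertions now follow from \cite{MWX,GSS}, (L3) and Theorem~\ref{thm:fpras}.

Suppose that $\F_1$ is not exactly solvable and that some $f\in\F$ is not valuated. If $f$ is not matroidal, Theorem~\ref{thm:hard} applies for every $\tau$. Otherwise (M2) gives two support strings at distance $4$ that violate the exchange inequality. Pinning their common coordinates gives an EO signature $G$ of arity $4$ and a number $c>0$ with
\[
G(1100)G(0011)>c^2>\max\{G(1010)G(0101),\,G(1001)G(0110)\}.
\]
The same pinning of $f^\tau$ gives $G^\tau$.

Let $t$ be an integer power of $2$. Using $b_2$, we may multiply $G^\tau$ by $t^{x_1+x_3-1}$. This multiplies the values at $1010$ and $0101$ by $t$ and $1/t$, and leaves the other values unchanged. Their product is less than $c^{2\tau}$, so for a suitable $t$ both are at most $2c^\tau$. A factor depending on $x_1+x_4-1$ does the same for $1001$ and $0110$. For all large $\tau$ we have $(G(1100)G(0011))^\tau>16c^{2\tau}$. Then $\F_\tau$ simulates $\neq_4$ by Lemma~\ref{lem:chain}, and Lemma~\ref{lem:csp} completes the proof.
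\end{proof}

\end{document}
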